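\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newcommand{\im}{\mathbf{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\sH}{\mathscr H}
\newcommand{\sG}{\mathscr G}
\newcommand{\boP}{\mathcal P}
\newcommand{\boG}{\mathcal G}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of all coupling localization]{A short proof of all
coupling Anderson localization in the quantum kicked rotor model}
\author{Claude}
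\date{Autonomous unpublished manuscript}
\keywords{Anderson localization; Quantum kicked rotor; Eigenvalue counting;
Thouless formula}

\begin{abstract}
We consider the operator
$$\sH=\lambda\Delta+\tan\pi(\theta+n^2\alpha)\delta_{n,n'},\quad n\in\Z.$$
Shi and Wen recently proved that it has Anderson localization for every
$\lambda>0$ and almost every $(\theta,\alpha)\in\T^2$. We give a short,
self-contained proof of their theorem, and raise the decay rate of the
eigenfunctions from $\frac1{40}\arsinh\frac1{2\lambda}$ to the Lyapunov
exponent $L(E)\ge\arsinh\frac1{2\lambda}$ of the Lloyd model. The proof rests
on a second moment bound for eigenvalue counting functions, obtained by
translating $(\theta,\alpha)$. It needs no Weyl sums and no Diophantine
condition.
\end{abstract}

\maketitle

\section{Introduction and Main result}\label{sec:intro}

The quantum kicked rotor of Casati, Chirikov, Izraelev and Ford \cite{Cas79}
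is a particle on the circle which moves freely between periodic kicks. In
suitable units, its evolution over one period is
\begin{align*}
 e^{-\im K\cos2\pi x}\,e^{-2\pi\im\alpha\hat n^2},\qquad
 \hat n=\frac1{2\pi\im}\frac{\partial}{\partial x},\quad x\in\T.
\end{align*}
For strong kicks the momentum of the classical rotor is observed to diffuse,
while that of the quantum rotor typically stops spreading. To explain this,
Fishman, Grempel and Prange \cite{FGP82} rewrote the quasi-energy problem as a
lattice equation with translation invariant hopping and potential
$\tan\pi(\theta+n^2\alpha)$. They argued that this potential should localize
at every coupling, as a random one does in dimension one.

The first localization theorems for potentials generated by the skew-shift
were perturbative. Bourgain, Goldstein and Schlag \cite{BGS01} treated large
analytic potentials, and Bourgain \cite{Bou02} treated the rotor with weak
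kicks; see \cite{Bou05,SW26} for more history. Shi and Wen \cite{SW26} then
proved the prediction of \cite{FGP82} for nearest-neighbor hopping, at all
couplings and for almost every $(\theta,\alpha)$. They factor the Dirichlet
determinants by a Cayley transform and study the zeros in the variable
$e^{2\pi\im\theta}$. To show that these zeros are equidistributed, they
truncate the Cayley kernel, expand traces over closed paths, and apply
quadratic Weyl sum estimates and the Erd\H os--Tur\'an inequality.

The purpose of this paper is to replace that analysis by a much shorter one.
We count eigenvalues in the energy variable, as Jitomirskaya and Kachkovskiy
\cite{JK19,Kac19,JK24} did for monotone potentials over a rotation. Their
counting estimates come from the continued fraction of the frequency. Ours
come from the near independence of distant blocks when $(\theta,\alpha)$ is
chosen at random.

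\subsection{Main result}
For $\lambda>0$ and $\theta,\alpha\in\T=\R/\Z$, let
\begin{equation}\label{eq:H}
 (\sH\psi)(n)=\lambda\big(\psi(n+1)+\psi(n-1)\big)+V_n\psi(n),\qquad
 V_n=\tan\pi(\theta+n^2\alpha).
\end{equation}
We discard the null set $\boP$ of pairs $(\theta,\alpha)$ for which some $V_n$
is infinite. For all other pairs, $\sH$ is self-adjoint on
$\{\psi\in\ell^2(\Z):V\psi\in\ell^2(\Z)\}$. For $E\in\R$, put
\begin{equation}\label{eq:L}
 L(E)=\log|\rho|,\qquad\text{where}\quad
 \rho+\rho^{-1}=\frac{E-\im}{\lambda},\quad|\rho|>1.
\end{equation}
This is the Lyapunov exponent of the Lloyd and Maryland models
\cite{Llo69,Tho72,GFP82}. Taking imaginary parts gives
$\lambda^{-1}\le|\rho|-|\rho|^{-1}=2\sinh L(E)$, that is,
$L(E)\ge\arsinh\frac1{2\lambda}$.

\begin{thm}\label{thm:main}
Let $\lambda>0$. There is a set $\boG_\lambda\subset\T^2\setminus\boP$ of full
Lebesgue measure such that $\sH$ has pure point spectrum whenever
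$(\theta,\alpha)\in\boG_\lambda$, and each eigenfunction $\psi$, with
eigenvalue $E$, satisfies
\begin{equation}\label{eq:decay}
 \limsup_{|n|\to\infty}\frac{\log|\psi(n)|}{|n|}\le-L(E)
 \le-\arsinh\frac1{2\lambda}.
\end{equation}
In particular, $|\psi(n)|\le Ce^{-m_\lambda|n|}$ with
$m_\lambda=\frac1{40}\arsinh\frac1{2\lambda}$ and
$C=C(\lambda,E,\psi,\theta,\alpha)$.
\end{thm}

Pure point spectrum and the last assertion together form
\cite[Theorem 1.1]{SW26}. No result of that paper is assumed below.

\subsection{Idea of the proof and new ingredients}
Fix $E$ and count the eigenvalues below $E$ of the restriction of $\sH$ to a
block of sites. The average of this count over $\theta$ is explicit, and is
the same for all blocks of a given length. Given two distant blocks, there is
a translation of $(\theta,\alpha)$ which almost fixes the phases in the first
and adds almost the same number $s$ to every phase in the second. Averaging
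over $s$ shows that the two counts are almost uncorrelated. A second moment
argument then determines the counting function of every interval in $[-N,N]$
up to $O(N^{5/6})$, uniformly in $E$. This decorrelation
(Lemmas~\ref{lem:continuity} and~\ref{lem:covariance}) is the new ingredient.

By the Thouless formula, the count gives a lower bound for
$|\det(\sH_I-E)|$ when $E$ is not too close to $\sigma(\sH_I)$. We arrange the
Green function estimate so that no upper bound on a determinant is needed.
Large eigenvalues only increase a determinant, so the poles of the tangent
need no separate treatment in this step. These arguments take the place of
Sections~3--5 and Appendices~A and~B.1 of \cite{SW26}.

The other ideas are borrowed, and are proved again here. The phase average in
Lemma~\ref{lem:average} is a finite-volume form of a computation of Lloyd
\cite{Llo69}, Grempel, Fishman and Prange \cite{GFP82}, and Simon
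\cite{Sim83}. Rank-one interlacing at the jumps of the potential, and the
passage from counting functions to determinants through a truncated
logarithm, are as in \cite[Sections 3--4]{JK24}. Second moments along a sparse
sequence go back to Weyl \cite{Wey16}. The shear that removes double
resonances is due to Shi and Wen \cite[Lemma 6.1]{SW26}. The final step is the
usual nonperturbative scheme \cite{Jit99,BG00}, in the form used in
\cite{SW26}.

The Green function estimate of \cite{SW26} holds for an explicit Diophantine
set of $\alpha$ and every admissible $\theta$, whereas ours holds almost
everywhere. This costs nothing in Theorem~\ref{thm:main}, since both proofs
discard an unspecified null set to exclude double resonances.

\subsection{Structure of the paper}
Section~\ref{sec:notation} fixes the notation. The counting estimate is proved
in Section~\ref{sec:counting} and turned into Green function decay in
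Section~\ref{sec:green}. Section~\ref{sec:localization} deals with double
resonances and deduces Theorem~\ref{thm:main}. Appendix~\ref{app:schnol}
recalls the proof of Schnol's lemma for unbounded potentials.

\section{Notation}\label{sec:notation}

The coupling $\lambda>0$ is fixed throughout.
\begin{itemize}
\item We write $\im=\sqrt{-1}$. Integrals and $L^1$ norms on $\T^2$ refer to
Lebesgue measure.

\item $I,J,\Lambda$ are finite nonempty intervals of integers, and $\#I$ is
the cardinality of $I$. The Dirichlet restriction of $\sH$ to $I$ is $\sH_I$,
and
\begin{align*}
 P_I(E)=\det(\sH_I-E),\qquad
 \sG_I(n,n';E)=\langle\delta_n,(\sH_I-E)^{-1}\delta_{n'}\rangle.
\end{align*}

\item $\nu_I(E)$ is the number of eigenvalues of $\sH_I$ in $(-\infty,E]$.

\item $\Delta_k$ is the $k\times k$ matrix with entries $\delta_{|j-j'|,1}$.
For $x\in\R^k$ with no coordinate in $\frac12+\Z$, put
\begin{align*}
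 \sH(x)=\lambda\Delta_k+\diag(\tan\pi x_1,\dots,\tan\pi x_k),
\end{align*}
and let $\nu(x;E)$ be the number of its eigenvalues in $(-\infty,E]$. Thus
$\nu_I(E)=\nu\big((\theta+n^2\alpha)_{n\in I};E\big)$.

\item For $s\in\R$, the vector $x+s$ is obtained by adding $s$ to every
coordinate of $x$. In integrals over $s$ we ignore the finitely many values at
which a pole occurs.

\item $F(t)=\frac12+\frac1\pi\arctan t$ is the Cauchy distribution function,
and
\begin{equation}\label{eq:kappa}
 \kappa(E)=\int_0^1F(E-2\lambda\cos\pi u)\,du.
\end{equation}
The function $\kappa$ increases strictly from $0$ to $1$. Its derivative is
bounded and is $O(E^{-2})$ at infinity.
\end{itemize}
We use two consequences of the min-max principle for Hermitian matrices.
Adding a nonnegative matrix does not decrease the $j$th eigenvalue, for any
$j$. Adding a matrix of rank $r$ changes the number of eigenvalues in
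$(-\infty,E]$ by at most $r$.

\section{Eigenvalue counting}\label{sec:counting}

\subsection{Averaging over the phase}
The first two lemmas concern a single block with arbitrary phases.

\begin{lem}\label{lem:average}
For $x\in\R^k$ and $E\in\R$, the average
$\bar\nu_k(E)=\int_0^1\nu(x+s;E)\,ds$ does not depend on $x$, and
$|\bar\nu_k(E)-k\kappa(E)|\le1$.
\end{lem}

\begin{proof}
Fix $z$ with $\operatorname{Im}z<0$, and put $w=e^{2\pi\im s}$. Then
\begin{align*}
 \tan\pi(x_j+s)=\im\,\frac{1-we^{2\pi\im x_j}}{1+we^{2\pi\im x_j}}.
\end{align*}
For $|w|<1$ the right side is holomorphic and has positive imaginary part. At
$w=0$ it equals $\im$. Hence $\Tr(\sH(x+s)-z)^{-1}$ is the boundary value of a
holomorphic function on the unit disc, bounded by $k/|\operatorname{Im}z|$.
The mean value property gives
\begin{align*}
 \int_0^1\Tr(\sH(x+s)-z)^{-1}ds=\sum_{j=1}^k\frac1{e_j+\im-z}
 =\sum_{j=1}^k\int_\R\frac{F'(t-e_j)}{t-z}\,dt,
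\end{align*}
where $e_j=2\lambda\cos\frac{\pi j}{k+1}$ are the eigenvalues of
$\lambda\Delta_k$. A finite positive measure is determined by its Stieltjes
transform, so $\bar\nu_k(E)=\sum_jF(E-e_j)$. Since
$\frac j{k+1}\in[\frac{j-1}k,\frac jk]$, the number $\bar\nu_k(E)/k$ is a
Riemann sum for \eqref{eq:kappa}. The integrand there is monotone with values
in $[0,1]$, so the error is at most $1/k$.
\end{proof}

\begin{lem}\label{lem:continuity}
For $x,y\in\R^k$ and $E\in\R$,
\begin{align*}
 \int_0^1\big|\nu(x+y+s;E)-\nu(x+s;E)\big|\,ds\le4k\max_j|y_j|.
\end{align*}
\end{lem}

\begin{proof}
We drop $E$ from the notation, and count poles by
$\omega(x)=\sum_j\lfloor x_j+\frac12\rfloor$. If $x_j\le x_j'$ for all $j$,
then $\tan\pi x_j\le\tan\pi x_j'$ with at most $\omega(x')-\omega(x)$
exceptions. By min-max, $\nu(x')\le\nu(x)+\omega(x')-\omega(x)$. Therefore
both $f=\omega$ and $f=\omega-\nu$ are nondecreasing in each coordinate. Both
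satisfy $f(x+1)=f(x)+k$. With $\ep=\max_j|y_j|$, it follows that
\begin{align*}
 \int_0^1|f(x+y+s)-f(x+s)|\,ds
 &\le\int_0^1\big(f(x+s+\ep)-f(x+s-\ep)\big)\,ds\\
 &=\int_{-\ep}^{\ep}\big(f(x+s+1)-f(x+s)\big)\,ds=2k\ep.
\end{align*}
The function $\nu$ is the difference of these two functions.
\end{proof}

\subsection{Decorrelation of distant blocks}
Fix $k\ge1$ and $E\in\R$. For integers $p\ge0$, put
\begin{align*}
 I_p=[pk,(p+1)k-1],\qquad X_p(\theta,\alpha)=\nu_{I_p}(E)-\bar\nu_k(E).
\end{align*}
Then $|X_p|\le k$. By Lemma~\ref{lem:average}, $X_p$ has mean zero in $\theta$
for every $\alpha$.

\begin{lem}\label{lem:covariance}
For $0\le p<q$,
\begin{align*}
 \left|\int_{\T^2}X_pX_q\right|\le\frac{16k^2}{q-p}.
\end{align*}
\end{lem}

\begin{proof}
Let $a=pk$ and $b=qk$. For $s\in[0,1]$, consider the translation
\begin{align*}
 T_s(\theta,\alpha)=\Big(\theta-\frac{sa^2}{b^2-a^2},\
 \alpha+\frac{s}{b^2-a^2}\Big).
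\end{align*}
It adds $sc_n$ to the phase $\theta+n^2\alpha$, where
$c_n=(n^2-a^2)/(b^2-a^2)$. Since $b^2-a^2=(q-p)k(a+b)$ and $k\le b$, we have
\begin{align*}
 0\le c_n&=\frac{(n-a)(n+a)}{b^2-a^2}\le\frac1{q-p},&&n\in I_p,\\
 0\le c_n-1&=\frac{(n-b)(n+b)}{b^2-a^2}\le\frac3{q-p},&&n\in I_q.
\end{align*}
Write $X_q^s(\theta,\alpha)=X_q(\theta+s,\alpha)$. Applying
Lemma~\ref{lem:continuity} to the integral over $\theta$, for each fixed
$\alpha$, gives
\begin{align*}
 \|X_p\circ T_s-X_p\|_{L^1}\le\frac{4k}{q-p},\qquad
 \|X_q\circ T_s-X_q^s\|_{L^1}\le\frac{12k}{q-p}.
\end{align*}
Since $T_s$ preserves measure and $|X_p|,|X_q|\le k$,
\begin{align*}
 \left|\int_{\T^2}X_pX_q-\int_{\T^2}X_pX_q^s\right|
 =\left|\int_{\T^2}\big((X_p\circ T_s)(X_q\circ T_s)-X_pX_q^s\big)\right|
 \le\frac{16k^2}{q-p}.
\end{align*}
Now average over $s\in[0,1]$ and use $\int_0^1X_q^s\,ds=0$.
\end{proof}

\subsection{The counting estimate}
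Put $R_I(E)=\nu_I(E)-\#I\,\kappa(E)$, so that $|R_I|\le\#I$. Cutting one bond
is a perturbation of rank two. Hence, for disjoint adjacent intervals $I$
and $J$,
\begin{equation}\label{eq:additive}
 |R_{I\cup J}-R_I-R_J|\le2.
\end{equation}

\begin{prop}\label{prop:counting}
For almost every $(\theta,\alpha)$ there is $C=C(\lambda,\theta,\alpha)$ such
that
\begin{equation}\label{eq:counting}
 |R_I(E)|\le CN^{5/6}\qquad\text{for all }N\ge1,\ I\subset[-N,N],\ E\in\R.
\end{equation}
\end{prop}

\begin{proof}
For $k\ge2$ and $1\le j<k$, define $E_{k,j}$ by $\kappa(E_{k,j})=j/k$. Let
$S_{k,j}=\sum_{0\le p<k^5}X_p$, formed with blocks of length $k$ at the energy
$E_{k,j}$. Lemma~\ref{lem:covariance} gives
\begin{align*}
 \int_{\T^2}S_{k,j}^2\le k^7\Big(1+32\sum_{1\le d<k^5}\frac1d\Big)
 =O(k^7\log k).
\end{align*}
Consequently
\begin{align*}
 \int_{\T^2}\sum_{k\ge2}\sum_{j=1}^{k-1}\big(k^{-5}S_{k,j}\big)^2
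 =O\Big(\sum_{k\ge2}k^{-2}\log k\Big)<\infty.
\end{align*}
Thus for almost every $(\theta,\alpha)$ we have $|S_{k,j}|\le C_0k^5$ for all
$k$ and $j$, with some $C_0<\infty$. Fix such a pair. By \eqref{eq:additive}
and Lemma~\ref{lem:average},
\begin{align*}
 |R_{[0,k^6-1]}(E_{k,j})|\le(C_0+3)k^5.
\end{align*}
The same bound holds at $E_{k,0}=-\infty$ and $E_{k,k}=+\infty$, where
$R_{[0,k^6-1]}$ vanishes. The functions $\nu_{[0,k^6-1]}$ and $k^6\kappa$ are
nondecreasing, and the latter grows by $k^5$ from $E_{k,j}$ to $E_{k,j+1}$. So
$|R_{[0,k^6-1]}(E)|\le(C_0+4)k^5$ for every $E$.

Since $(k+1)^6-k^6=O(k^5)$, inequality \eqref{eq:additive} and the trivial
bound $|R_J|\le\#J$ now give \eqref{eq:counting} for the intervals
$[0,b]\subset[0,N]$. Every other interval in $[0,N]$ is a difference of two of
these. Intervals in $[-N,0]$ follow from $V_{-n}=V_n$, and an interval meeting
both half-lines is cut in two at the origin. Each cut costs at most $2$, by
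\eqref{eq:additive}.
\end{proof}

\section{Green function decay}\label{sec:green}

In this section we fix $E\in\R$ and a pair $(\theta,\alpha)\notin\boP$
satisfying \eqref{eq:counting}. We call an interval $I\subset[-N,N]$
\emph{$N$-resonant} if
\begin{align*}
 \dist\big(E,\sigma(\sH_I)\big)<N^{-11}.
\end{align*}
The terms $o(N)$ below may depend on $\lambda,\theta,\alpha,E$, but they are
uniform in the intervals.

\begin{lem}\label{lem:determinant}
If $I\subset[-N,N]$ is not $N$-resonant, then
\begin{align*}
 \log|P_I(E)|\ge\#I\,\big(\log\lambda+L(E)\big)-o(N).
\end{align*}
\end{lem}

\begin{proof}
We first evaluate the Thouless integral. The Poisson formula for the upper
half-plane gives $\int_\R\log|t-E|\,F'(t-e)\,dt=\log|E-\im-e|$ for real $e$.
With $\rho$ as in \eqref{eq:L},
\begin{align*}
 E-\im-2\lambda\cos\pi u
 =\lambda\rho\,(1-\rho^{-1}e^{\pi\im u})(1-\rho^{-1}e^{-\pi\im u}).
\end{align*}
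Since $\log|1-\rho^{-1}w|$ has mean zero on $|w|=1$, we obtain from
\eqref{eq:kappa}
\begin{equation}\label{eq:thouless}
 \int_\R\log|t-E|\,d\kappa(t)=\log\lambda+L(E).
\end{equation}

Now truncate the logarithm by setting
\begin{align*}
 \phi_N(t)=\log\min\big\{N,\max\{|t-E|,N^{-11}\}\big\},
 \qquad\text{so that}\quad\int_\R|\phi_N'|\,dt=24\log N.
\end{align*}
By nonresonance, $\log|t-E|\ge\phi_N(t)$ at each eigenvalue $t$ of $\sH_I$.
Integration by parts gives
\begin{align*}
 \log|P_I(E)|\ge\int_\R\phi_N\,d\nu_I
 =\#I\int_\R\phi_N\,d\kappa-\int_\R\phi_N'(t)R_I(t)\,dt.
\end{align*}
The last integral is $O(N^{5/6}\log N)$ by \eqref{eq:counting}. Moreover
$|\phi_N(t)|\le\big|\log|t-E|\big|\in L^1(d\kappa)$, so $\int\phi_N\,d\kappa$
tends to \eqref{eq:thouless} by dominated convergence. As $\#I\le2N+1$, the
lemma follows.
\end{proof}

\begin{prop}\label{prop:green}
Let $\Lambda=[n-r,n+r]\subset[-N,N]$ with $r\ge1$. If no subinterval of
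$\Lambda$, including $\Lambda$ itself, is $N$-resonant, then
\begin{align*}
 |\sG_\Lambda(n,n\pm r;E)|\le e^{-rL(E)+o(N)}.
\end{align*}
\end{prop}

\begin{proof}
Let $\Lambda_-=[n-r,n-1]$ and $\Lambda_+=[n+1,n+r]$. Cramer's rule gives
\begin{align*}
 \sG_\Lambda(n,n;E)=\frac{P_{\Lambda_-}P_{\Lambda_+}}{P_\Lambda},\qquad
 \sG_\Lambda(n,n\pm r;E)=(-\lambda)^r\frac{P_{\Lambda_\mp}}{P_\Lambda}.
\end{align*}
Hence
\begin{align*}
 |\sG_\Lambda(n,n\pm r;E)|
 =|\sG_\Lambda(n,n;E)|\,\frac{\lambda^r}{|P_{\Lambda_\pm}(E)|}.
\end{align*}
The first factor is at most $N^{11}$, because $\Lambda$ is not $N$-resonant.
The second is at most $e^{-rL(E)+o(N)}$, by Lemma~\ref{lem:determinant}
applied to $\Lambda_\pm$.
\end{proof}

\section{Spectral separation and localization}\label{sec:localization}

\subsection{Double resonances}
The next lemma is a variant of \cite[Lemma 6.1]{SW26}. We use the same kind of
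shear, with min-max in place of analytic perturbation theory.

\begin{lem}\label{lem:separation}
For almost every $(\theta,\alpha)$ there is $N_0$ with the following property.
If $N\ge N_0$, $0\le m<N$, $I\subset[-m,m]$ and
$J\subset[-N,N]\setminus[-m,m]$, then
\begin{equation}\label{eq:separation}
 \dist\big(\sigma(\sH_I),\sigma(\sH_J)\big)\ge2N^{-11}.
\end{equation}
\end{lem}

\begin{proof}
Fix $N$, $I$ and $J$. We may take $m=\max_{n\in I}|n|$. Make the
measure-preserving substitution $(\theta,\alpha)=(\vartheta-m^2t,t)$, and fix
$\vartheta\not\equiv\frac12\pmod1$. Then
$V_n=\tan\pi\big(\vartheta+(n^2-m^2)t\big)$ has at most $N^2$ poles in
$t\in[0,1)$ for each $|n|\le N$. These poles cut $[0,1)$ into $O(N^3)$
intervals.

On each of these intervals, $\partial_tV_n\le0$ for $n\in I$, and
$\partial_tV_n\ge\pi$ for $n\in J$. By min-max, the $j$th eigenvalue of
$\sH_J$ minus the $j'$th eigenvalue of $\sH_I$ therefore increases there at
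rate at least $\pi$. So this difference lies in $(-2N^{-11},2N^{-11})$ on a
set of length at most $4N^{-11}/\pi$.

Sum over the $O(N^3)$ intervals and the $O(N^2)$ pairs $(j,j')$, and integrate
in $\vartheta$. We find that \eqref{eq:separation} fails on a subset of $\T^2$
of measure $O(N^{-6})$. There are $O(N^4)$ pairs $(I,J)$, so the exceptional
set at scale $N$ has measure $O(N^{-2})$. The Borel--Cantelli lemma applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
A \emph{generalized eigenfunction} at energy $E$ is a nonzero solution of the
difference equation $\sH\psi=E\psi$ with $|\psi(n)|=O(1+|n|)$. We need the
following standard fact \cite{Ber68,Han17}, whose proof is recalled in
Appendix~\ref{app:schnol}.

\begin{lem}[Schnol]\label{lem:schnol}
Let $(\theta,\alpha)\notin\boP$. The spectral resolution of $\sH$ is carried
by the energies at which there is a generalized eigenfunction.
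\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\boG_\lambda$ be the set of $(\theta,\alpha)\notin\boP$ for which the
conclusions of Proposition~\ref{prop:counting} and Lemma~\ref{lem:separation}
hold. It has full measure. Fix $(\theta,\alpha)\in\boG_\lambda$ and a
generalized eigenfunction $\psi$ at an energy $E\in\R$. We show that $\psi$
satisfies \eqref{eq:decay}.

If $\Lambda=[n-r,n+r]\subset[-N,N]$ has no $N$-resonant subinterval, then
\begin{align*}
 \psi(n)=-\lambda\,\sG_\Lambda(n,n-r;E)\,\psi(n-r-1)
 -\lambda\,\sG_\Lambda(n,n+r;E)\,\psi(n+r+1).
\end{align*}
The two values of $\psi$ on the right are $O(N)$, so
Proposition~\ref{prop:green} gives
\begin{equation}\label{eq:step}
 |\psi(n)|\le e^{-rL(E)+o(N)}.
\end{equation}

Fix $0<\ep<\frac14$ and a site $n_0$ with $\psi(n_0)\ne0$, and put
$m=\lfloor\ep N\rfloor$. For every large $N$, some interval $I\subset[-m,m]$
is $N$-resonant. Otherwise \eqref{eq:step}, with $n=n_0$ and $r=m-|n_0|$,
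would give $|\psi(n_0)|\le e^{-\ep NL(E)+o(N)}$ for arbitrarily large $N$,
which is impossible. By Lemma~\ref{lem:separation}, it follows that for large
$N$ no interval $J\subset[-N,N]\setminus[-m,m]$ is $N$-resonant.

Given $n$ with $|n|$ large, take $N=2|n|$ and $r=|n|-m-1$. Then
$[n-r,n+r]\subset[-N,N]\setminus[-m,m]$, and \eqref{eq:step} yields
\begin{align*}
 |\psi(n)|\le e^{-(1-2\ep)L(E)|n|+o(|n|)}.
\end{align*}
Letting $\ep\to0$ proves \eqref{eq:decay}. This covers all eigenfunctions,
since they are bounded.

Finally, we have shown that every generalized eigenfunction lies in
$\ell^2(\Z)$. It then lies in the domain of $\sH$, by the equation, and so is
an eigenfunction. By Lemma~\ref{lem:schnol}, the spectral resolution of $\sH$
is carried by the countable set of its eigenvalues. Hence the spectrum is pure
point.
\end{proof}

\appendix

\section{Generalized eigenfunctions}\label{app:schnol}

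\begin{proof}[Proof of Lemma \ref{lem:schnol}]
For Borel sets $A\subset\R$, put
\begin{align*}
 \mu_{n,n'}(A)=\langle\delta_n,\mathbf1_A(\sH)\delta_{n'}\rangle,\qquad
 \mu=\sum_{n\in\Z}(1+|n|)^{-2}\mu_{n,n}.
\end{align*}
The finite measure $\mu$ has the same null sets as the spectral resolution.
The Cauchy--Schwarz inequality gives
$|\mu_{n,n'}(A)|\le(1+|n|)(1+|n'|)\mu(A)$. So the densities
$f_{n,n'}=d\mu_{n,n'}/d\mu$ exist, and $|f_{n,n'}|\le(1+|n|)(1+|n'|)$ holds
$\mu$-almost everywhere. Each $\delta_n$ lies in the domain of $\sH$, and
\begin{align*}
 \int_AEf_{n,n'}\,d\mu=\langle\sH\delta_n,\mathbf1_A(\sH)\delta_{n'}\rangle
 =\int_A\big(\lambda f_{n+1,n'}+\lambda f_{n-1,n'}+V_nf_{n,n'}\big)\,d\mu.
\end{align*}
Thus, for $\mu$-almost every $E$ and every $n'$, the sequence
$n\mapsto f_{n,n'}(E)$ solves $\sH\psi=E\psi$ and grows at most linearly. At
least one of these sequences is nonzero, because
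$\sum_n(1+|n|)^{-2}f_{n,n}=1$ holds $\mu$-almost everywhere.
\end{proof}

\end{document}
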